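\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\loc}{_{\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capt}{cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\numberwithin{equation}{section}

\title[A mean value proof of the strong maximum principle]{A mean value proof of the strong maximum principle for Schr\"odinger operators with $L^p$ potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orsina and Ponce have shown that a nontrivial nonnegative supersolution $u$ of $-\Delta + V$ in a connected open set, where $V \in L^p$ and $p > 1$, cannot vanish on a compact set of positive $W^{2,p}$ capacity.
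We give a short proof of their theorem.
If $w$ is the Newtonian potential of $V^+$, then $\log(1 + ku) + w$ is superharmonic for every $k > 0$, and the mean value inequality forces $w$ to be infinite wherever $u$ vanishes.
The theorem follows because $w \in W^{2,p}$.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Omega \subset \R^N$ be a connected open set and let $V : \Omega \to \R$ be a potential.
How large can the zero set of a nonnegative function $u$ be, if $u$ is not identically zero and
\begin{equation}
\label{eqSupersolution}
-\Delta u + Vu \ge 0 \quad \text{in the sense of distributions in $\Omega$?}
\end{equation}
For bounded $V$ this set is empty, by the classical strong maximum principle.
Singular potentials do allow zeros.
The standard example is $u(x) = \abs{x}^2$ with $V(x) = 2N/\abs{x}^2$, a potential which is locally in $L^p$ for every $p < \frac{N}{2}$.

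The purpose of this note is to give a short proof of the following answer, due to Orsina and Ponce \cite[Theorem~1]{OP16}:

\begin{theorem}
\label{theoremMain}
Let $\Omega \subset \R^N$ be open and connected, and let $V \in L^p(\Omega)$ with $1 < p < \infty$.
Suppose that $u \in L^1(\Omega)$ is nonnegative, that $Vu \in L^1(\Omega)$, and that \eqref{eqSupersolution} holds.
If there is a compact set $K \subset \Omega$ with $\capt_{W^{2,p}}(K) > 0$ such that each $x \in K$ satisfies
\begin{equation}
\label{eqVanishing}
\lim_{r \to 0} \fint_{B(x;r)} u = 0,
\end{equation}
then $u = 0$ almost everywhere in $\Omega$.
\end{theorem}

Here $\fint$ denotes the average integral, and the capacity is the one used in \cite{OP16}:
\begin{equation}
\label{eqCapacity}
\capt_{W^{2,p}}(K)
= \inf \Big\{ \norm{\varphi}_{W^{2,p}(\R^N)}^p : \varphi \in C_c^\infty(\R^N),\ \varphi \ge 0,\ \varphi > 1 \text{ in } K \Big\}.
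\end{equation}

For $p > \frac{N}{2}$ points have positive capacity, and the statement goes back to the Harnack inequalities of Serrin \cite{Serrin}, Stampacchia \cite{Stampacchia} and Trudinger \cite{Trudinger}.
For $p = 1$ the corresponding result involves the $W^{1,2}$ capacity and is due to Ancona \cite{Ancona}; see also \cite{BP}.
The intermediate range was an open problem of B\'enilan and Brezis \cite[Open problem~4]{BB}.

We know of three earlier approaches to Theorem~\ref{theoremMain}.
The original proof \cite{OP16} puts a measure on $K$ by the Hahn--Banach theorem and solves a Schr\"odinger equation with this measure as datum.
A comparison principle and a study of the normal derivative then turn the solution into an admissible test function, and a special case of Ancona's theorem completes the argument.
The same scheme is followed in \cite[Section~7]{PW}.
Orsina and Ponce later recovered the theorem from their theory of the universal zero-set, which relies on Green's functions of $-\Delta + V$ and on Sobolev-connected sets \cite[Corollary~1.2 and Example~1.7]{OP20}.
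Klimsiak \cite{Klimsiak} obtained it, for a large class of operators, from a Feynman--Kac representation of supersolutions.
The last two papers describe the zero set much more precisely than we do here.

Our proof uses no auxiliary Schr\"odinger equation, no measure on $K$, no boundary condition and no previously known strong maximum principle.
Take $w$ such that $-\Delta w = V^+$, where $V^+ = \max\{V, 0\}$.
For every $k > 0$ the function $\log(1 + ku) + w$ is superharmonic.
At a point $x$ where $u$ vanishes, its mean value inequality reads
\[
\fint_{B(x;R)} \log(1 + ku) \le w(x) - \fint_{B(x;R)} w.
\]
Letting $k \to \infty$, we find that either $u = 0$ in $B(x;R)$ or $w(x) = +\infty$.
The second alternative cannot hold at every point of $K$, since $w \in W^{2,p}$ by the Calder\'on--Zygmund estimate.
This estimate, which is also needed in \cite{OP16, OP20}, is the only result beyond basic real analysis that we use without proof.

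The ingredients have the following sources.
Bounding $\log(1 + ku)$ independently of $k$ is the idea of Brezis and Ponce \cite{BP}.
They do so through an energy estimate and the Poincar\'e inequality, which is why they need a zero set of positive $W^{1,2}$ capacity.
Grigor'yan and Verbitsky \cite{GV} compare $\log u$ with the Green potential of $V$, for $C^2$ functions $u$ and continuous $V$, to derive exponential lower bounds on $u$; we refer to their paper for the earlier history of such bounds.
That the zeros of $u$ lie where the Newtonian potential of $V$ is infinite, and that this implies Theorem~\ref{theoremMain}, is known from \cite{OP20, Klimsiak}.
Our contribution is to obtain this fact directly, by combining the first two ideas in a mean value inequality centered at a single zero of $u$.

Sections~\ref{sectionPoint}--\ref{sectionProof} contain the complete proof of Theorem~\ref{theoremMain}.
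In Section~\ref{sectionAncona} we show that the same argument covers the case $p = 1$.

\section{A strong maximum principle at a single point}
\label{sectionPoint}

Throughout the paper, $(\rho_i)_{i \in \N}$ is a standard sequence of nonnegative mollifiers.
We call $h \in L^1\loc(\Omega)$ \emph{superharmonic} if $\Delta h \le 0$ in the sense of distributions.
Such a function satisfies the mean value inequality
\begin{equation}
\label{eqMeanValue}
\fint_{B(x;R)} h \le \fint_{B(x;r)} h
\quad \text{whenever $0 < r < R$ and $B(x;R) \Subset \Omega$.}
\end{equation}
Indeed, when $h$ is smooth an integration by parts gives
\[
\frac{\mathrm{d}}{\mathrm{d}r} \fint_{B(x;r)} h
= \frac{1}{2r} \fint_{B(x;r)} \big(r^2 - \abs{y - x}^2\big) \Delta h(y) \dif y \le 0,
\]
and the general case follows by applying this to $\rho_i * h$.
Hence the precise representative
\[
\widehat h(x)
= \lim_{r \to 0} \fint_{B(x;r)} h
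= \sup_{B(x;r) \Subset \Omega} \fint_{B(x;r)} h \in (-\infty, +\infty]
\]
is defined at every $x \in \Omega$.
It is lower semicontinuous, because each average depends continuously on $x$.
By the Lebesgue differentiation theorem, $\widehat h = h < +\infty$ almost everywhere.

\begin{proposition}
\label{propositionPoint}
Let $\Omega \subset \R^N$ be open and connected, and let $V, w \in L^1\loc(\Omega)$ be such that $-\Delta w = V^+$ in the sense of distributions.
Suppose that $u \in L^1\loc(\Omega)$ is nonnegative, that $Vu \in L^1\loc(\Omega)$, and that \eqref{eqSupersolution} holds.
If \eqref{eqVanishing} is satisfied at some point $x \in \Omega$ with $\widehat w(x) < +\infty$, then $u = 0$ almost everywhere in $\Omega$.
\end{proposition}

We need the following chain rule inequality.
Its proof is the usual regularization behind Kato's inequality \cite{Kato}; compare also \cite[proof of Proposition~3.1]{MVS}.

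\begin{lemma}
\label{lemmaLogarithm}
If $u$ and $V$ are as in Proposition~\ref{propositionPoint}, then
\[
\Delta \log(1 + u) \le V^+ \quad \text{in the sense of distributions in $\Omega$.}
\]
\end{lemma}

\begin{proof}
Fix an open set $\omega \Subset \Omega$.
For large $i$, the function $u_i = \rho_i * u$ is smooth and nonnegative in $\omega$, and $\Delta u_i \le \rho_i * (Vu)$ there.
Thus,
\begin{equation}
\label{eqChainRule}
\Delta \log(1 + u_i)
= \frac{\Delta u_i}{1 + u_i} - \frac{\abs{\nabla u_i}^2}{(1 + u_i)^2}
\le \frac{\rho_i * (Vu)}{1 + u_i}.
\end{equation}
Since $t \mapsto \log(1 + t)$ is Lipschitz continuous on $[0, +\infty)$, we have $\log(1 + u_i) \to \log(1 + u)$ in $L^1(\omega)$.
Moreover, $\rho_i * (Vu) \to Vu$ in $L^1(\omega)$, while the factors $1/(1 + u_i)$ are bounded by $1$ and converge almost everywhere to $1/(1 + u)$.
By dominated convergence, the right-hand side of \eqref{eqChainRule} then converges in $L^1(\omega)$ to $Vu/(1 + u)$, which is at most $V^+$.
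\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionPoint}]
Let $A$ be the set of points $x \in \Omega$ where \eqref{eqVanishing} holds and $\widehat w(x) < +\infty$.
We first show that
\begin{equation}
\label{eqBall}
\text{if $x \in A$ and $B(x;R) \Subset \Omega$, then $u = 0$ a.e.\ in $B(x;R)$.}
\end{equation}
Given $k > 0$, Lemma~\ref{lemmaLogarithm} applied to $ku$ shows that $\log(1 + ku) + w$ is superharmonic.
By \eqref{eqMeanValue} and the inequality $\log(1 + t) \le t$, for $0 < r < R$ we have
\[
\fint_{B(x;R)} \big( \log(1 + ku) + w \big)
\le k \fint_{B(x;r)} u + \fint_{B(x;r)} w.
\]
Letting $r \to 0$, we obtain
\[
\fint_{B(x;R)} \log(1 + ku) \le \widehat w(x) - \fint_{B(x;R)} w.
\]
The right-hand side is finite and independent of $k$, whereas $\log(1 + ku)$ increases to $+\infty$ on $\{u > 0\}$ as $k \to \infty$.
The monotone convergence theorem gives \eqref{eqBall}.

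Now let $U$ be the largest open subset of $\Omega$ in which $u = 0$ almost everywhere.
Since $A$ is nonempty, so is $U$, by \eqref{eqBall}.
Since $\widehat w$ is finite almost everywhere, almost every point of $U$ belongs to $A$.
Given $y \in \overline U \cap \Omega$ and $R > 0$ with $B(y;2R) \Subset \Omega$, we may therefore pick $x \in A \cap B(y;R)$, and \eqref{eqBall} yields $y \in B(x;R) \subset U$.
Thus $U$ is also closed in $\Omega$, and $U = \Omega$ by connectedness.
\end{proof}

\section{Capacity of the level set \texorpdfstring{$\{\widehat w = +\infty\}$}{where w is infinite}}
\label{sectionCapacity}

To apply Proposition~\ref{propositionPoint} we have to find a point of $K$ where $\widehat w$ is finite.
This is provided by a standard property of the capacity, which we check directly from the definition.

\begin{proposition}
\label{propositionCapacity}
Let $\Omega \subset \R^N$ be open and let $w \in W^{2,p}(\Omega)$ be superharmonic.
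If $\widehat w = +\infty$ at every point of a compact set $K \subset \Omega$, then $\capt_{W^{2,p}}(K) = 0$.
\end{proposition}

\begin{proof}
Fix a nonnegative function $\eta \in C_c^\infty(\Omega)$ which equals $1$ in a neighborhood of $K$.
By lower semicontinuity, $\widehat w$ is bounded from below on $\supp \eta$.
After adding a constant to $w$, we may thus assume that $\eta w \ge 0$.
Extended by zero, $\eta w$ belongs to $W^{2,p}(\R^N)$ and has compact support.

Let $t > 0$.
The set $\{\widehat w > t\}$ is open and contains $K$, so $\eta w > t$ almost everywhere in a neighborhood of $K$.
As $K$ is compact, for large $i$ we have $\rho_i * (\eta w) > t$ in $K$, and $\varphi = \frac{1}{t} \rho_i * (\eta w)$ is admissible in \eqref{eqCapacity}.
Convolution with $\rho_i$ does not increase the Sobolev norm, whence
\[
\capt_{W^{2,p}}(K) \le \frac{1}{t^p} \norm{\eta w}_{W^{2,p}(\R^N)}^p.
\]
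It remains to let $t \to \infty$.
\end{proof}

\section{Proof of Theorem~\ref{theoremMain}}
\label{sectionProof}

We use the Calder\'on--Zygmund theorem in the following form \cite[Theorem~9.9]{GT}.
Let $F$ be the fundamental solution of $-\Delta$.
\emph{If $\omega \subset \R^N$ is a bounded connected open set and $f \in L^p(\omega)$ with $1 < p < \infty$, then the Newtonian potential $w = F * (f \chi_\omega)$ belongs to $W^{2,p}(\omega)$ and satisfies $-\Delta w = f$ in $\omega$.}
For $N = 1$ this amounts to integrating $f$ twice.

Let $\omega \Subset \Omega$ be a connected open set containing $K$, and let $w \in W^{2,p}(\omega)$ be such that $-\Delta w = V^+$ in $\omega$.
Since $K$ has positive capacity, Proposition~\ref{propositionCapacity} gives a point $x \in K$ with $\widehat w(x) < +\infty$.
This point satisfies \eqref{eqVanishing}, so $u = 0$ almost everywhere in $\omega$ by Proposition~\ref{propositionPoint}.
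Being connected, $\Omega$ is the union of an increasing sequence of such sets $\omega$, and the theorem follows.
\qed

\section{Potentials in \texorpdfstring{$L^1$}{L1}}
\label{sectionAncona}

The exponent $p$ plays no role in Proposition~\ref{propositionPoint}.
As a by-product, we recover Ancona's theorem \cite{Ancona, BP} for the Laplacian.
The $W^{1,2}$ capacity is defined as in \eqref{eqCapacity}, with $\norm{\varphi}_{W^{1,2}(\R^N)}^2$ in place of $\norm{\varphi}_{W^{2,p}(\R^N)}^p$.

\begin{proposition}
Theorem~\ref{theoremMain} remains true for $V \in L^1(\Omega)$ if the assumption $\capt_{W^{2,p}}(K) > 0$ is replaced by $\capt_{W^{1,2}}(K) > 0$.
\end{proposition}

\begin{proof}
Take $\omega$ as in Section~\ref{sectionProof}.
The function $w = F * (V^+ \chi_\omega)$ is integrable and bounded from below in $\omega$, and satisfies $-\Delta w = V^+$ there.
Adding a constant, we assume that $w \ge 0$ in $\omega$.
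By Proposition~\ref{propositionPoint}, it suffices to exclude that $\widehat w = +\infty$ everywhere in $K$.

Let $\eta \in C_c^\infty(\omega)$ be nonnegative and equal to $1$ near $K$.
We recall the classical argument showing that $\eta \log(1 + w) \in W^{1,2}(\R^N)$.
For large $i$, the function $\rho_i * w$ is smooth, nonnegative and superharmonic near $\supp \eta$.
By the identity in \eqref{eqChainRule}, $z_i = \log(1 + \rho_i * w)$ satisfies $\abs{\nabla z_i}^2 \le -\Delta z_i$ there.
Multiplying by $\eta^2$, integrating by parts and using the Cauchy--Schwarz inequality, we get
\[
\int_\omega \eta^2 \abs{\nabla z_i}^2 \le 4 \int_\omega \abs{\nabla \eta}^2.
\]
Since also $z_i^2 \le \rho_i * w$, the functions $\eta z_i$ are bounded in $W^{1,2}(\R^N)$.
Their $L^1$ limit $\eta \log(1 + w)$ therefore belongs to this space.

If $\widehat w = +\infty$ everywhere in $K$, then for each $t > 0$ we have $\eta \log(1 + w) > t$ almost everywhere in a neighborhood of $K$.
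Mollifying as in the proof of Proposition~\ref{propositionCapacity}, we find
\[
\capt_{W^{1,2}}(K) \le \frac{1}{t^2} \norm{\eta \log(1 + w)}_{W^{1,2}(\R^N)}^2,
\]
which for large $t$ contradicts the assumption on $K$.
\end{proof}

\end{document}
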